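\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\HH}{\mathbf H}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Siegel--Eisenstein Series of Arbitrary Level]{$K$-types and Functional Equations for Siegel--Eisenstein Series of Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

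\begin{abstract}
Let $p$ be any prime. We decompose the Siegel degenerate principal series of $\Sp_{2n}(\Q_p)$, induced from an arbitrary character, under $K=\Sp_{2n}(\Z_p)$. The decomposition is multiplicity-free. We construct a generator of each irreducible constituent and give a product formula for the action of the standard intertwining operator on it. When the character is quadratic on the units, the constituents are attached to quadratic lattices, and the results hold over every $p$-adic field.

As a consequence, we obtain the explicit functional equation of the Siegel--Eisenstein series of every degree, integral weight, level and character. We also extend the functional equation of the Siegel series to local densities of lattices which are not unimodular.
\end{abstract}

\subjclass[2020]{Primary 11F46; Secondary 11F27, 11F70, 22E50.}
\keywords{Siegel--Eisenstein series, degenerate principal series, Hecke algebras, intertwining operators, local densities.}

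\maketitle

\section{Introduction}

A congruence subgroup of $\Sp_{2n}(\Z)$ has Siegel--Eisenstein series attached to its zero-dimensional cusps. By Langlands \cite{La}, these series continue meromorphically, and those at $s$ are linear combinations of those at $-s$. The general theory gives the coefficients of this relation as integrals, which it does not evaluate at the primes dividing the level. The difficulty grows with the level: the cusps of level $p^m$ already involve the classes of quadratic forms modulo $p^m$.

In level one the functional equation is due to Kalinin and Mizumoto \cite{Kal,Miz}. In degree one it is known for all levels; see Huxley \cite{Hux} and Young \cite{Yo}. In higher degree, Shimura \cite{Sh83} studied the continuation and the poles of series with level, and Gunji \cite{Gu} has treated the functional equation for odd prime level. To our knowledge, the problem has remained open for general level in degree $n\geq2$.

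In this paper we solve it for all degrees, levels and characters. We construct a family of series, each satisfying a functional equation with a single term on either side, and we evaluate the factor in that equation. Every Siegel--Eisenstein series of integral weight is a linear combination of $\Sp_{2n}(\Z)$-translates of these series, with coefficients independent of $s$.

The problem is local. The standard intertwining operator commutes with the maximal compact subgroup $K$. It therefore suffices to decompose the degenerate principal series under $K$ and to compute the operator on one vector in each constituent. Over $\mathbb R$ this is a familiar method \cite{KR90}. Over a $p$-adic field, Kudla and Rallis \cite{KR92} determined the constituents under the full group, and Sweet \cite{Sw} computed the action of the operator on nondegenerate Fourier coefficients; see also Ikeda \cite{Ik}. Decompositions under $K$ are known in rank one \cite{Ca,Ne}, where Baruch, Karameris and Purkait \cite{BKP} have also given a presentation of the commuting algebra for odd $p$ and quadratic characters. They are known for the Grassmannians of $\GL_n$ \cite{BO}, and the level $p$ part of our problem, for the trivial character, is the harmonic analysis of a finite dual polar space \cite{St}.

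Our main case is that of a character which is quadratic on the units. A quadratic lattice $L$ gives a finite Weil representation of $K$, which contains those of its integral overlattices. This notion of old vectors is standard for vector-valued modular forms; see \cite{Br,MS}. We show that the complement of the old vectors contributes at most one $K$-type to the principal series, and we write down its spherical function. For suitable large $n$, this $K$-type contains a section with a Fourier coefficient that can be counted over the residue field, and this gives the eigenvalue. The eigenvalue is also a power series whose coefficients are rational functions of $q^n$, where $q$ is the order of the residue field. This gives the formula for the remaining $n$. The argument does not use a classification of lattices, so it includes residual characteristic $2$.

The other characters are handled directly, for $p$ odd and for $\Q_2$, which suffices for the global application. We do not treat them over other dyadic fields. For odd $p$ we list the $K$-types without repetition. For $p=2$ and quadratic characters our list is complete but has repetitions.

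The paper is organized as follows. Section~2 fixes the notation and recalls the functional equation of the Fourier coefficients. Section~3 constructs the $K$-types and describes the corresponding Hecke algebras. Section~4 computes the action of the intertwining operator and applies it to local densities. Section~5 gives the global functional equations.

\section{The Degenerate Principal Series of $\Sp_{2n}(F)$}

Let $F$ be a finite extension of $\Q_p$, with ring of integers $\OO$, maximal ideal $\p=\varpi\OO$ and residue field $\mathbb F_q$. Put $\nu=|\cdot|$. Fix an additive character $\psi$ which is trivial on $\OO$ but not on $\p^{-1}$, and give $\OO$ volume one. Let $S=\Sym_n(F)$ and $S_\OO=\Sym_n(\OO)$. The dual of $S_\OO$ under the trace pairing is the lattice $S_\OO^*$ of half-integral matrices. We put $\rho=(n+1)/2$.

Let $K=\Sp_{2n}(\OO)$, and let $P$ be the Siegel parabolic subgroup. We write
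\[
m(a)=\begin{pmatrix}a&0\\0&{}^ta^{-1}\end{pmatrix},\qquad
n(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad
\bar n(X)=\begin{pmatrix}1&0\\X&1\end{pmatrix}.
\]
For a quasi-character $\omega$ of $F^\times$, the degenerate principal series $I(\omega)$ consists of the smooth functions of the bottom block row $(C,D)$ of an element of $\Sp_{2n}(F)$ such that
\[
f(aC,aD)=\omega(\det a)^{-1}|\det a|^{-\rho}f(C,D),\qquad a\in\GL_n(F).
\]
The group acts by right translation. Restriction to $K$ identifies the spaces $I(\omega\nu^s)$, $s\in\C$, and we use this identification throughout. The intertwining operator $M(\omega):I(\omega)\to I(\omega^{-1})$ is the meromorphic continuation of
\[
M(\omega)f(g)=\int_Sf(w\,n(X)g)\,dX,\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The substitution $X\mapsto X^{-1}$ in this integral gives
\begin{equation}\label{eq:conv}
M(\omega)f(1,X)=\int_S\omega(\det Y)|\det Y|^{-\rho}f(1,X-Y)\,dY.
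\end{equation}

Let $K_0(\p^m)$ be the subgroup of $K$ defined by $C\equiv0\pmod{\p^m}$. If $m\geq1$ is at least the conductor exponent of $\omega$, the vectors of $I(\omega)$ fixed by the principal congruence subgroup of level $\p^m$ form a representation induced from $K_0(\p^m)$. We denote its algebra of $K$-endomorphisms by $\mathcal H_m(\omega)$. It is the Hecke algebra of $K$ modulo $K_0(\p^m)$ with character $\omega$.

A vector in a representation of $K$ is called \emph{$\omega$-spherical} if $n(S_\OO)$ fixes it and $m(a)$ multiplies it by $\omega(\det a)$ for $a\in\GL_n(\OO)$. By Frobenius reciprocity, the multiplicity of an irreducible representation in $I(\omega)$ is the dimension of its space of $\omega$-spherical vectors. The Bruhat decomposition modulo $\p$ shows that every double coset of $P(\OO)$ in $K$ contains some $\bar n(C)$.

We next fix the Weil indices \cite{We}. For a nondegenerate symmetric matrix $T$ of size $d$, define $\gamma(T)$ by
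\[
\int\psi({}^tyTy)\,dy=\gamma(T)|\det 2T|^{-1/2},
\]
the integral being taken over a large lattice in $F^d$. Then $\gamma$ is a character of the Witt group. Put $\Delta_T=(-1)^{\lfloor d/2\rfloor}\det T$. For even $d$, let $\chi_T=(\,\cdot\,,\Delta_T)_F$, using the Hilbert symbol. For $\chi=(\,\cdot\,,\Delta)_F$ put $\gamma_\chi=\gamma(\langle1,-\Delta\rangle)$. For even $d$ and $\chi'=(\,\cdot\,,\Delta')_F$ we have the standard identities
\begin{equation}\label{eq:weil}
\gamma(aT)=\chi_T(a)\gamma(T),\qquad \gamma(T)^2=\chi_T(-1),\qquad
\gamma_{\chi\chi'}=\gamma_\chi\gamma_{\chi'}\chi(\Delta').
\end{equation}
Moreover $\gamma_\chi=1$ if $\chi$ is unramified. We use the same notation for quadratic spaces.

Let $\Gamma(\omega)=\int\omega(x)\psi(x)|x|^{-1}dx$, integrated over a large fractional ideal and continued meromorphically. If $\omega$ is unramified and $\omega(\varpi)=y$, then
\[
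\Gamma(\omega)=\frac{1-q^{-1}y^{-1}}{1-y}.
\]
Otherwise $\Gamma(\omega)$ is a Gauss sum. By \cite[Chapter~2]{GGP},
\begin{equation}\label{eq:beta}
\Gamma(\omega)\Gamma(\omega^{-1}\nu)=\omega(-1),\qquad
\int_F\frac{\omega(y(1-y))}{|y(1-y)|}\,dy=\frac{\Gamma(\omega)^2}{\Gamma(\omega^2)},
\end{equation}
the latter whenever the integral converges absolutely. We put
\[
G_n(\omega)=\Gamma(\omega\nu^{-(n-1)/2})\prod_{i=1}^{\lfloor n/2\rfloor}\Gamma(\omega^2\nu^{2i-n}).
\]

For nondegenerate $T\in S$ and $f\in I(\omega\nu^s)$, let
\[
W_T(f)=\int f(1,X)\psi(-\tr TX)\,dX.
\]
By Karel \cite{Kar}, the integral over a sufficiently large lattice is independent of the lattice, it is a Laurent polynomial in $q^{-s}$, and $W_T\circ M(\omega\nu^s)$ is a scalar multiple of $W_T$. The scalar is known \cite{Sw,Ik}. We include the calculation in order to have every constant in our normalization.

\begin{lem}\label{lem:local}
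We have $W_T\circ M(\omega)=\omega(-1)^nc(T,\omega)W_T$, where
\[
c(T,\omega)=
\begin{cases}
\gamma(T\oplus\langle-\Delta_T\rangle)\,\omega(2^{n-1}\det T)^{-1}G_n(\omega),&n\text{ odd},\\[2pt]
\gamma_{\chi_T}\,\omega(2^n\det T)^{-1}G_n(\omega)\,\Gamma(\omega\chi_T\nu^{1/2})^{-1},&n\text{ even}.
\end{cases}
\]
\end{lem}

\begin{proof}
Assume that the real part of $\omega$ is large. The Fourier transform of $\omega(\det X)|\det X|^{-\rho}$ is equivariant under $\GL_n(F)$, so on the nondegenerate matrices it is a locally constant function $c(T,\omega)$. Thus the integral of $\omega(\det X)|\det X|^{-\rho}\psi(\tr TX)$ over any sufficiently large lattice is $c(T,\omega)$, and its integral over a nontrivial coset of that lattice is zero. Applying \eqref{eq:conv} with $f(1,\cdot)$ compactly supported shows that the required scalar is $c(-T,\omega)=\omega(-1)^nc(T,\omega)$.

The formula for $c(T,\omega)$ is immediate for $n=1$. For $n>1$ we may assume that $T=\diag(t,T')$. Write
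\[
X=\begin{pmatrix}x&{}^ty\\y&Y+y\,{}^ty/x\end{pmatrix},\qquad \det X=x\det Y.
\]
Integrate first over the lower right block, in $\varpi^{-e}\Sym_{n-1}(\OO)$ with $e$ large. This gives $c(T',\omega\nu^{-1/2})\psi({}^tyT'y/x)$ if all $y_i^2/x$ lie in $\p^{-e}$, and zero otherwise. The integral over $y$ is then a Gaussian integral, and we obtain
\begin{equation}\label{eq:rec}
c(T,\omega)=c(T',\omega\nu^{-1/2})\,|\det2T'|^{-1/2}\int\omega(x)\gamma(xT')\psi(tx)\frac{dx}{|x|}.
\end{equation}

If $n$ is odd, the last integral equals $\gamma(tT')\omega(t)^{-1}\Gamma(\omega\chi_{T'})$. If $n$ is even, then $\gamma(xT')=\gamma(T)\chi_T(x)\gamma(-xt)$, and the integral equals $\gamma(tT)\omega(t)^{-1}J(\omega\chi_T)$, where
\[
J(\eta)=\int\eta(x)\gamma(-x)\psi(x)\frac{dx}{|x|}.
\]
Insert $\gamma(-x)=|2x|^{1/2}\int\psi(-xy^2)\,dy$. When the real part of $\eta$ lies in $(0,1/2)$, dominated convergence allows us to integrate over $x$ first. Using \eqref{eq:beta}, we get
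\[
J(\eta)=|2|^{1/2}\Gamma(\eta\nu^{1/2})\int_F(\eta\nu^{1/2})(1-y^2)^{-1}dy
=\frac{|2|^{1/2}\,\Gamma(\eta^2)}{\eta(4)\,\Gamma(\eta\nu^{1/2})}.
\]
The formula now follows from \eqref{eq:rec} by induction, once the Weil indices are compared. The index of an even-dimensional form with trivial discriminant is a sign which does not change under scaling. Hence
\[
\begin{aligned}
\gamma_{\chi_{T'}}\gamma(tT')&=\gamma(T\oplus\langle-\Delta_T\rangle)&&\text{for $n$ odd},\\
\gamma(T'\oplus\langle-\Delta_{T'}\rangle)\gamma(tT)&=\gamma(\langle1,t\Delta_{T'}\rangle)=\gamma_{\chi_T}&&\text{for $n$ even},
\end{aligned}
\]
as required.
\end{proof}

\section{$K$-types and Hecke Algebras}

\subsection{Quadratic characters}
Let $\chi$ be a character of $F^\times$ with $\chi^2=1$. Every $\omega$ which is quadratic or trivial on $\OO^\times$ has the form $\chi\nu^s$ for such a $\chi$.

Let $(V,Q)$ be a nondegenerate quadratic space of even dimension with $\chi_V=\chi$. Put $(x,y)=Q(x+y)-Q(x)-Q(y)$, and for $x\in V^n$ put $Q(x)=\frac12((x_i,x_j))\in S$. By a \emph{lattice} we mean a full $\OO$-lattice $L\subset V$ with $Q(L)\subset\OO$. Its discriminant module $A=L^*/L$ has a quadratic form with values in $F/\OO$. A submodule $H\subset A$ is \emph{isotropic} if $Q$ vanishes on it. Its inverse image $L_H$ is then a lattice with discriminant module $H^\perp/H$.

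In the Weil representation on $\mathcal S(V^n)$, the element $n(X)$ acts by $\psi(\tr XQ(x))$, and $m(a)$ sends $\varphi(x)$ to $\chi(\det a)|\det a|^{\dim V/2}\varphi(xa)$. The subspace $\C[A^n]$ is a unitary representation of $K$. The Siegel--Weil section $\Phi_\varphi(g)=(g\varphi)(0)$ belongs to $I(\chi\nu^s)$ for $s=\frac12\dim V-\rho$; see \cite{KR92}. With $L$ of volume one,
\begin{equation}\label{eq:SW}
\Phi_\varphi(1,X)=\gamma(V)^{-n}|A|^{-n/2}\int_{V^n}\varphi(x)\psi(\tr XQ(x))\,dx.
\end{equation}
Let $\HH$ be the unimodular hyperbolic plane. Replacing $L$ by $L\oplus\HH^k$ increases $s$ by $k$. It changes neither $A$ nor the restriction of $\Phi_\varphi$ to $K$, for $\varphi\in\C[A^n]$.

For each nonzero isotropic $H$, the space $\C[(H^\perp/H)^n]$ is a $K$-stable subspace of $\C[A^n]$. We call a vector \emph{new} if it is orthogonal to all these subspaces. We call $L$ \emph{admissible} in degree $n$ if $A$ has no isotropic submodule isomorphic to $\mathbb F_q^{\,n+1}$. For admissible $L$, define $v_L\in\C[A^n]$ by
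\[
v_L(x)=\prod_{i=0}^{h-1}(1-q^{n-i})^{-1}
\]
if $x_1,\dots,x_n$ generate an isotropic submodule isomorphic to $\mathbb F_q^{\,h}$, and by $v_L(x)=0$ otherwise. In particular, $v_L(0)=1$.

\begin{lem}\label{lem:new}
The space of new $\chi$-spherical vectors in $\C[A^n]$ is $\C v_L$ if $L$ is admissible, and is zero otherwise.
\end{lem}

\begin{proof}
A function is fixed by $n(S_\OO)$ exactly when it is supported on tuples which generate isotropic submodules. The group $\GL_n(\OO)$ is transitive on the $n$-tuples generating a given submodule. Thus a spherical vector $v$ is determined by the sums $c_H$ of its values on the tuples generating $H$, for isotropic $H$. These sums are arbitrary, except that $c_H=0$ if $H$ needs more than $n$ generators.

By M\"obius inversion, the spherical vectors are spanned by the functions $1_{H^n}$. Those in $\C[(H_0^\perp/H_0)^n]$ are spanned by the $1_{H^n}$ with $H\supset H_0$. Hence $v$ is new if and only if
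\[
\sum_{H'\subset H}c_{H'}=0\qquad\text{for every nonzero isotropic }H.
\]
This means that $c_H=\mu(H)c_0$, where $\mu$ is the M\"obius function of the lattice of submodules. We have $\mu(H)=(-1)^hq^{h(h-1)/2}$ if $H\cong\mathbb F_q^{\,h}$, and $\mu(H)=0$ otherwise. A nonzero solution therefore exists precisely when $L$ is admissible. Since $\mathbb F_q^{\,h}$ has $\prod_{i<h}(q^n-q^i)$ generating $n$-tuples, the solution with $c_0=1$ is $v_L$.
\end{proof}

For later use we write
\begin{equation}\label{eq:kappa}
v_L=\sum_H\kappa_H1_{H^n},\qquad
\kappa_H=\sum_{H'\supset H}\mu(H'/H)\prod_{i=0}^{\dim H'-1}(1-q^{n-i})^{-1},
\end{equation}
where $H$ and $H'$ run over the isotropic submodules killed by $\p$. Pairing with $v_L$ shows that $\kappa_0=\sum_x|v_L(x)|^2>0$.

Let $\phi_L$ be the restriction of $\Phi_{v_L}$ to $K$, and let $\tau_L$ be the representation of $K$ which it generates. Thus $\phi_L$ is $\chi$-spherical and $\phi_L(0,1)=1$. Since $\bar n(C)=w\,n(-C)w^{-1}$, it is given on all double cosets by the finite sum
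\begin{equation}\label{eq:phi}
\phi_L(C,1)=|A|^{-n}\sum_{x,y\in A^n}v_L(x)\,\psi\Bigl(\sum_i(x_i,y_i)-\tr CQ(y)\Bigr),\qquad C\in S_\OO.
\end{equation}

\begin{thm}\label{thm:quad}
Let $\chi^2=1$. The representation of $K$ on $I(\chi)$ is multiplicity-free. Its irreducible constituents are exactly the $\tau_L$, where $L$ runs over the admissible lattices in even-dimensional spaces $V$ with $\chi_V=\chi$. In particular, the algebras $\mathcal H_m(\chi)$ are commutative.
\end{thm}

\begin{proof}
Let $L$ be admissible. The $K$-span of $v_L$ consists of new vectors. The projection of $v_L$ to any nonzero direct summand of this span is a nonzero spherical vector. By Lemma~\ref{lem:new}, the span is irreducible and has a one-dimensional space of spherical vectors. Hence $\tau_L$ is irreducible and occurs once in $I(\chi)$.

On new vectors, evaluation at $0$ is the inner product with the projection of $1_{\{0\}}$ to the new space. This projection is spherical. It follows that $\varphi\mapsto\Phi_\varphi$ maps the whole new space onto $\tau_L$ if $L$ is admissible, and to zero otherwise. By induction on $|A|$, the image of $\C[A^n]$ is a sum of representations $\tau_{L_H}$.

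Every Schwartz function on $V^n$ lies in $\C[A^n]$ for a small enough lattice. It remains to see that the Siegel--Weil sections exhaust $I(\chi)$ on $K$. Take $V$ of Witt index at least $n$. On linearly independent tuples, the map $Q:V^n\to S$ is a surjective submersion. By \eqref{eq:SW}, every function in $C_c^\infty(S)$ is then of the form $\Phi_\varphi(1,\cdot)$. These sections generate $I(\chi)$ under $K$, because the $K$-translates of the big cell cover the Lagrangian Grassmannian.
\end{proof}

For odd $p$ we can remove the repetitions. We write $\rk E$ for the least number of generators of a finite module $E$. Given a nondegenerate finite quadratic module $E$, choose a lattice $L(E)$ with character $\chi$ as follows. Its discriminant module is $A_1\oplus A_2$, where $A_2$ has no direct summand $\mathbb F_q$ and $(A_2/A_2[\p],\varpi Q)\cong E$. The module $A_1$ is zero or of order $q$, chosen so that the length of $A_1\oplus A_2$ is even exactly when $\chi$ is unramified. Put
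\[
L(E,j)=L(E)\oplus\HH(\varpi)^j,
\]
where $\HH(\varpi)$ is $\HH$ with its form multiplied by $\varpi$. This lattice is admissible for $0\leq j\leq n-\rk E$.

\begin{prop}\label{prop:list}
Let $p$ be odd and $m\geq1$. The constituents of $I(\chi)$ of level dividing $\p^m$ are the pairwise inequivalent representations $\tau_{L(E,j)}$, where $E$ runs over the isometry classes with $\p^{m-1}E=0$ and $\rk E\leq n$, and $0\leq j\leq n-\rk E$. Consequently
\[
\dim\mathcal H_m(\chi)=\sum_E(n+1-\rk E).
\]
\end{prop}

\begin{proof}
By diagonalizing $C$ in $\bar n(C)$, we see that each double coset of $K_0(\p^m)$ in $K$ contains an element with bottom row
\begin{equation}\label{eq:rows}
\bigl(\diag(1_i,C'),\ \diag(0,1_{n-i})\bigr),\qquad C'\in\varpi\Sym_{n-i}(\OO).
\end{equation}
Only the $\GL_{n-i}(\OO)$-class of $C'$ modulo $\p^m$ matters. These classes correspond to the modules $E$ with $\p^{m-1}E=0$ and $\rk E\leq n-i$. Thus the displayed sum is an upper bound for the dimension. The listed functions $\phi_{L(E,j)}$ have level dividing $\p^m$, so it suffices to prove that they are linearly independent.

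At \eqref{eq:rows}, the section attached to $1_{\{0\}}\in\C[A^n]$ has the value
\begin{equation}\label{eq:stratum}
\gamma(V)^{-i}|A|^{i/2-n}\sum_{y\in A^{n-i}}\psi(-\tr C'Q(y)).
\end{equation}
Adding $\HH(\varpi)$ multiplies this value by $q^{-i}$. A character of $\varpi\Sym_{n-i}(\OO)$ is given by a quadratic form $\OO^{n-i}\to F/\OO$; we call its nondegenerate quotient the \emph{type} of the character. For $L=L(E,j)$, a tuple $y$ in \eqref{eq:stratum} gives a character of type $E$ if it generates $A/A[\p]$, and a type of smaller order otherwise. Generating tuples exist for $i\leq n-\rk E$.

Now expand $\phi_{L(E,j)}$ by \eqref{eq:kappa}. If $H\cap A_2[\p]\neq0$, then $H^\perp$ does not map onto $A/A[\p]$, so this term has only types of order less than $|E|$. Otherwise $H$ lies in a Jordan component of $A$ of exponent $\p$, and $H^\perp/H$ is the discriminant module of $L(E,j-\dim H)$. Therefore, for $0\leq i\leq n-\rk E$, the coefficient in $\phi_{L(E,j)}$ of a character of type $E$ is a nonzero number independent of $j$, multiplied by $P_j(q^{-i})$. Here $P_j$ is a polynomial of degree exactly $j$, since $\kappa_0\neq0$.

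Given a nontrivial linear relation, choose $E$ of largest order occurring in it and take these coefficients. We obtain a nonzero polynomial of degree at most $n-\rk E$ with $n+1-\rk E$ zeros, a contradiction.
\end{proof}

For $n=1$ the dimension is $2m$, in agreement with \cite{BKP}. Related independence statements for local densities are proved in \cite{BHS}.

\subsection{Characters with ramified square}\label{ss:ram}
In this subsection $p$ is odd or $F=\Q_2$, and $\omega^2$ is ramified. Let $c$ be the conductor exponent of $\omega$. For $F=\Q_2$ we have $c\geq4$, so in both cases $\p^c\subset8\p$. Put
\[
\mathfrak S=\varpi^cS_\OO^*\subset4\varpi S_\OO.
\]
We shall use that the binomial series $(1+U)^{\pm1/2}$ converges for $U\in4\varpi M_n(\OO)$.

\begin{lem}\label{lem:support}
The map $f\mapsto f(\,\cdot\,,1)$ identifies the $\omega$-spherical vectors of $I(\omega)$ with the locally constant functions on $S_\OO$ which are supported on $\mathfrak S$ and invariant under $C\mapsto aC\,{}^ta$, $a\in\GL_n(\OO)$.
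\end{lem}

\begin{proof}
The condition under $m(a)$ gives $f(aC\,{}^ta,1)=f(C,1)$. If $U\in S_\OO$ and $1+CU\in\GL_n(\OO)$, the condition under $n(U)$ gives
\begin{equation}\label{eq:nU}
f(C,1)=\omega(\det(1+CU))^{-1}f((1+CU)^{-1}C,1).
\end{equation}
Suppose that $f(C,1)\neq0$. We may assume that $C$ is a sum of blocks of size one and, if $F=\Q_2$, of blocks $2^jC_0$ with $C_0$ equal to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.

For a block $(b)$, equation \eqref{eq:nU} shows that $\omega$ is trivial on the squares of units lying in $1+b\OO$. If $c=1$, this forces $b\in\p$, since $\omega^2$ is ramified. If $c\geq2$, every element of $1+\p^{c-1}$ is a square, and again $b\in\p^c$. For a block $2^jC_0$, take $U$ to be a multiple of $C_0^{-1}$ on this block and zero elsewhere. Every unit multiple of $C_0$ is equivalent to $C_0$. Thus $\omega^2$ is trivial on the units in $1+2^j\Z_2$, which gives $j+1\geq c$. Hence $C\in\mathfrak S$.

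Conversely, let $C\in\mathfrak S$ and $U\in S_\OO$. Then $\det(1+CU)\in1+\p^c$, and $(1+CU)^{-1}C=aC\,{}^ta$ with $a=(1+CU)^{-1/2}$. So $P(\OO)\bar n(\mathfrak S)$ is stable under right multiplication by $P(\OO)$, and every invariant function on $\mathfrak S$ satisfies \eqref{eq:nU}.
\end{proof}

For $T\in S$, define $f_{\omega,T}\in I(\omega)$ on the bottom rows of elements of $K$ by
\[
f_{\omega,T}(C,D)=
\begin{cases}
\omega(\det C)^{-1}\psi(\tr TC^{-1}D),&C\in\GL_n(\OO),\\
0,&\text{otherwise}.
\end{cases}
\]
We call $T$ \emph{reduced} if it is invertible and $T^{-1}\in\varpi^cS_\OO$. Every class in $S/\varpi^{-c}S_\OO$ contains a reduced matrix: take a Jordan decomposition, and replace each block with entries in $\p^{-c}$ by $\varpi^{-c}$ times the identity.

\begin{thm}\label{thm:ram}
Under the above assumptions, the representation of $K$ on $I(\omega)$ is multiplicity-free. Its constituents correspond bijectively to the orbits of $\GL_n(\OO)$ on $S/\varpi^{-c}S_\OO$. The constituent corresponding to the orbit of $T$ is generated by $f_{\omega,T}$.
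\end{thm}

\begin{proof}
Let $m\geq c$. By Frobenius reciprocity and Lemma~\ref{lem:support}, the elements of $\mathcal H_m(\omega)$ are the operators
\[
f(g)\longmapsto\int_{\mathfrak S}h(C)f(\bar n(C)g)\,dC,
\]
where $h$ is a $\GL_n(\OO)$-invariant function on $\mathfrak S/\varpi^mS_\OO$. They compose by additive convolution. Hence $\mathcal H_m(\omega)$ is commutative, and its primitive idempotents correspond to the orbits on the dual group $\varpi^{-m}S_\OO^*/\varpi^{-c}S_\OO$.

Consider the section supported on $P\bar n(\mathfrak S)$ whose value at $(C,1)$ is $\psi(-\tr TC)$. It is an eigenvector of all these operators, and its eigenvalues determine the orbit of $T$. It therefore lies in a single constituent, and this matches the orbits bijectively with the constituents. Finally, $(C,1)w=(1,-C)$. Dividing $S_\OO$ into cosets of $\mathfrak S$ expresses $f_{\omega,T}$ as a linear combination of $K$-translates of this section.
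\end{proof}

\section{Action of the Intertwining Operator on the $K$-types}

\subsection{Quadratic characters}
Let $L$ be a lattice of even rank and put $\bar L=L/\p L$. Let
\[
R=\{x\in\bar L:\ (x,\bar L)=0,\ Q(x)=0\},\qquad r=\dim R.
\]
For odd $p$ we have $r=\rk A$. If $r$ is even, then $\bar L/R$ is a nondegenerate space of even dimension. In this case we put $\epsilon=1$ if it is split and $\epsilon=-1$ otherwise. If $r$ is odd, we put $\epsilon=0$. Define
\begin{equation}\label{eq:betaL}
\beta_L(s)=\bigl(1-\epsilon q^{-s-(n-r+1)/2}\bigr)
\prod_{\substack{0<a\leq n-r\\ a\equiv n+1\ (2)}}\bigl(1-q^{-2s-a}\bigr).
\end{equation}
When $r>n$, the product means the reciprocal of the product over $n-r<a\leq0$, with the same parity condition.

\begin{thm}\label{thm:eig}
Let $F$ be any finite extension of $\Q_p$, let $L\subset V$ be admissible in degree $n$, and put $\chi=\chi_V$. Then $M(\chi\nu^s)$ acts on $\tau_L$ by the scalar
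\[
\lambda_L(s)=\gamma(V)^{-n}\gamma_\chi^{-1}\,|L^*/L|^{-s}\,G_n(\chi\nu^s)\,\frac{\beta_L(s)}{\beta_L(-s)}.
\]
\end{thm}

By Theorem~\ref{thm:quad}, the operator acts on $\tau_L$ by some scalar $\lambda(s)$. We first compute it in infinitely many degrees. Multiplication by $\varpi$ embeds every isotropic submodule of $A$ killed by $\p$ into $R$. In particular, $L$ is admissible whenever $n\geq r$.

\begin{prop}\label{prop:stable}
Theorem~\ref{thm:eig} holds for $n=r+2j$, $j\geq1$.
\end{prop}

\begin{proof}
The space $L^*/\p L^*$ is dual to $\bar L$. Choose $x_1,\dots,x_r\in L^*$ which restrict to a basis of the dual of $R$. After a small perturbation, $T_1=Q(x_1,\dots,x_r)$ is nondegenerate. Put
\[
x=(x_1,\dots,x_r,0,\dots,0),\qquad T=\diag(T_1,T_2),
\]
where $T_2$ is the half-integral matrix of $\HH^j$. Let $\varphi$ be the characteristic function of $x+L^n$.

A nonzero isotropic $H$ contains a nonzero element $\xi$ killed by $\p$. Since $\varpi\xi$ is a nonzero element of $R$, some $(x_i,\xi)$ is not integral. Thus $x\notin(H^\perp)^n$. It follows that $\varphi$ is new, and the proof of Theorem~\ref{thm:quad} gives $\Phi_\varphi\in\tau_L$.

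We compute $W_T(\Phi_\varphi)$ at $s=\frac12\dim V-\rho$, after adding any large number of hyperbolic planes to $L$. By \eqref{eq:SW}, it equals $\gamma(V)^{-n}|A|^{-n/2}$ times the density of the solutions $z\in L^n$ of
\[
Q(x+z)=T.
\]
These are $n(n+1)/2$ polynomial equations over $\OO$. We count their solutions modulo $\p$, choosing the $z_i$ in turn. Put $y_i=x_i+z_i$. For $i\leq r$, the conditions on $z_i$ are
\[
(y_l,z_i)+(x_i,z_l)=0\quad(l<i),\qquad (x_i,z_i)+Q(z_i)=0.
\]
Adding $\xi\in R$ to $z_i$ changes the left sides by $(x_1,\xi),\dots,(x_i,\xi)$, which can be prescribed arbitrarily. So exactly a proportion $q^{-i}$ of the $z_i$ satisfy these conditions, and this step contributes $1$ to the density.

The common kernel of $y_1,\dots,y_r$ in $\bar L$ is a complement to $R$. It is therefore isometric to $\bar L/R$, of dimension $2s+2j+1$. The remaining vectors must form $j$ orthogonal hyperbolic pairs in this kernel. In a quadratic space over $\mathbb F_q$ of dimension $d$ with zero quadratic radical, the number of hyperbolic pairs is
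\[
q^{2d-3}(1-q^{1-d})\quad(d\text{ odd}),\qquad
q^{2d-3}(1-\epsilon q^{-d/2})(1+\epsilon q^{1-d/2})\quad(d\text{ even}).
\]
At each solution, $y_1,\dots,y_n$ are linearly independent in $L^*/\p L^*$. Hence the equations are smooth there, also for $p=2$, and Hensel's lemma applies. Taking the product over $d=2s+2i+1$, $1\leq i\leq j$, we find that the density is
\[
P(s)=\frac{\beta_L(s)}{1-\epsilon q^{-s-1/2}}.
\]
Thus $W_T(\Phi_\varphi)=\gamma(V)^{-n}|A|^{-n/2}P(s)$ for infinitely many values of $q^{-s}$, and so for all $s$. Lemma~\ref{lem:local} now gives
\begin{equation}\label{eq:ratio}
\lambda(s)=\chi(-1)^nc(T,\chi\nu^s)\frac{P(s)}{P(-s)}.
\end{equation}

It remains to simplify. Let $V'$ be the orthogonal complement of $x_1,\dots,x_r$, and put $L'=L\cap V'$ and $\Delta'=\Delta_{V'}$. Then $L'/\p L'\cong\bar L/R$. The exact sequence $0\to\sum\OO x_i\to L^*\to L'^*\to0$ gives
\[
|A|=|\det2T|\cdot[L'^*:L'].
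\]

Suppose that $r$ is even. Then $L'$ is unimodular, so $|\det2T|=|A|$, and $\chi\chi_T=\chi_{V'}$ is unramified with value $\epsilon$ at $\varpi$. The factor $\Gamma(\chi_{V'}\nu^{s+1/2})^{-1}$ in $c(T,\chi\nu^s)$ turns $P(s)/P(-s)$ into $\beta_L(s)/\beta_L(-s)$. By \eqref{eq:weil} and $\chi(\Delta_V)=\chi(-1)$, the remaining constant is
\[
\gamma_{\chi_T}\chi(\det T)=\gamma_\chi\chi(\Delta')\cdot\chi(-1)^{n/2+1}\chi(\Delta')=\gamma(V)^{-n}\gamma_\chi^{-1}.
\]

Suppose that $r$ is odd. Then $L'$ is the sum of hyperbolic planes and a line on which $Q$ takes a unit value. Hence $|2^{n-1}\det T|=|A|$. Also $V$ is Witt equivalent to $T\oplus\langle\Delta'\rangle$, and $\Delta_V=-\Delta_T\Delta'$. Therefore
\[
\gamma(T\oplus\langle-\Delta_T\rangle)=\gamma(V)\gamma(\langle-\Delta_T,-\Delta'\rangle)=\gamma(V)\chi(-\Delta_T)\gamma_\chi.
\]
Multiplying by $\chi(-\det T)$ gives $\gamma(V)\gamma_\chi\chi(-1)^{(n-1)/2}=\gamma(V)^{-n}\gamma_\chi^{-1}$. In both cases \eqref{eq:ratio} is the asserted formula.
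\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
We keep $L$ fixed and let $n$ range over the degrees in which it is admissible. For large $k$, put
\[
s=\tfrac12\dim V+k-\rho,\qquad u=q^{(n-1)/2-s}=q^{\,n-k-\frac12\dim V}.
\]
Since $\phi_L(0,1)=1$, we have $\lambda(s)=\int_S\phi_L(1,X)\,dX$. Applying \eqref{eq:SW} to $L\oplus\HH^k$ and using \eqref{eq:kappa}, we get
\begin{equation}\label{eq:series}
\gamma(V)^n|A|^{n/2}\lambda(s)=\sum_H\kappa_H|H|^n\sum_{X\in S/S_\OO}|E_X|^{-k}g_H(X).
\end{equation}
Here $E_X$ is the quotient of $\OO^n$ by the radical of the $F/\OO$-valued bilinear form $X$, and $g_H(X)$ is the average of $\psi(\tr XQ(y))$ over $y\in L_H^n$.

The number $g_H(X)$ depends only on the isometry class $E$ of $E_X$, and not on $n$. Indeed, it is unchanged by the action of $\GL_n(\OO)$ and by bordering $X$ with zeros. The number of $X$ with $E_X\cong E$ is the number of surjections $\OO^n\to E$ divided by the number $|\Aut E|$ of isometries of $E$. The inner sum in \eqref{eq:series} is therefore
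\[
\sum_E\frac{g_H(E)}{|\Aut E|}\,|E|^{\,n-k}\prod_{i=0}^{\rk E-1}(1-q^{i-n}).
\]
Consequently \eqref{eq:series} is a power series in $u$ whose coefficients are fixed rational functions of $q^n$. By \eqref{eq:kappa}, these functions have no pole in any degree in which $L$ is admissible.

We check that the asserted formula has the same property. Put $|A|=q^\delta$ and $r'=\lfloor r/2\rfloor$, and let $[z]=\prod_{i\geq0}(1-zq^{-2i})$. We have
\[
G_n(\chi\nu^s)=\Gamma(\chi\nu^{s-(n-1)/2})
\prod_{\substack{0<a\leq n\\a\equiv n+1\ (2)}}\frac{1-q^{2s-a}}{1-q^{a-1-2s}}.
\]
The first factor is a rational function $\Gamma_\chi(u)$ independent of $n$. Substituting \eqref{eq:betaL}, we obtain, for either parity of $n$,
\begin{multline*}
\gamma(V)^n|A|^{n/2}\lambda_L(s)=\gamma_\chi^{-1}q^{\delta/2}u^\delta\,\Gamma_\chi(u)\,
\frac{1-\epsilon q^{r/2-n}u}{1-\epsilon q^{r/2-1}u^{-1}}\\
\times\prod_{i=0}^{r'-1}(1-q^{2i}u^{-2})\cdot
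\frac{[u^2q^{-n}]\,[u^2q^{-n-1}]}{[u^2q^{-1}]\,[u^2q^{2r'-2n}]}.
\end{multline*}
This is a Laurent series in $u$ whose coefficients are fixed polynomials in $q^{-n}$.

By Proposition~\ref{prop:stable}, the coefficients of the two series agree for infinitely many $n$. They are therefore equal as rational functions of $q^n$. This proves $\lambda(s)=\lambda_L(s)$ in every admissible degree.
\end{proof}

\begin{remark}
Take $\chi=1$ and $L_j=\HH\oplus\HH(\varpi)^j$, $0\leq j\leq n$. Then $r=2j$ and $\epsilon=1$. Theorem~\ref{thm:eig} gives the Gindikin--Karpelevich formula for $j=0$, and
\[
\frac{\lambda_{L_j}(s)}{\lambda_{L_0}(s)}=\prod_{i=0}^{j-1}
\frac{(q^{-s}-q^{i-\rho})(q^{-s}+q^{i+1-\rho})}{(1-q^{i-\rho-s})(1+q^{i+1-\rho-s})}.
\]
As $s\to\infty$ this tends to $(-1)^jq^{j(j-1-n)}$. These are the normalized eigenvalues of the opposition relation on the Lagrangian subspaces of $\mathbb F_q^{2n}$; compare \cite{St}.
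\end{remark}

We now apply the theorem to local densities. For nondegenerate $T$, let $\alpha(L,T)$ be the limit of $q^{en(n+1)/2}$ times the proportion of $y\in L^n$ with $Q(y)\in T+\varpi^eS_\OO^*$. For admissible $L$, define $\alpha_L(T,s)$ by
\[
\alpha_L\bigl(T,\tfrac12\dim V+k-\rho\bigr)=\sum_H\kappa_H|H|^n\alpha(L_H\oplus\HH^k,T),\qquad k\geq0.
\]
By \eqref{eq:SW}, this is $\gamma(V)^n|A|^{n/2}W_T(\phi_L)$, so it extends to a Laurent polynomial in $q^{-s}$. Combining Lemma~\ref{lem:local} with Theorem~\ref{thm:eig} gives the following.

\begin{cor}
For every admissible $L$ and every nondegenerate $T$,
\[
\frac{\alpha_L(T,-s)}{\beta_L(-s)}
=\gamma(V)^{-n}\gamma_\chi\,|L^*/L|^{s}\,\frac{c(T,\chi\nu^s)}{G_n(\chi\nu^s)}\cdot\frac{\alpha_L(T,s)}{\beta_L(s)}.
\]
\end{cor}

For unimodular $L$ the sum over $H$ has one term, and this is the functional equation of the Siegel series \cite{Kat,Ik}.

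\subsection{Characters with ramified square}
We return to the assumptions of Subsection~\ref{ss:ram}.

\begin{thm}\label{thm:eigram}
If $T$ is reduced, then
\[
M(\omega)f_{\omega,T}=\omega(-1)^nc(T,\omega)\,f_{\omega^{-1},T}.
\]
\end{thm}

\begin{proof}
We may assume that the real part of $\omega$ is large. By \eqref{eq:conv},
\[
M(\omega)f_{\omega,T}(1,X)=\psi(\tr TX)\int_{X+S_\OO}\omega(\det Y)|\det Y|^{-\rho}\psi(-\tr TY)\,dY.
\]
Suppose that $X\notin S_\OO$, and let $e\geq1$ be least with $\varpi^eX\in S_\OO$. Choose $U\in\varpi^{e-1}S_\OO^*$ with $\psi(\tr UX)\neq1$. Then $T^{-1}U\in4\varpi^eM_n(\OO)$, and $a=(1+T^{-1}U)^{1/2}$ satisfies
\[
a\equiv1\pmod{\p^e},\qquad {}^taTa=T+U,\qquad (\det a)^2\in1+\p^c.
\]
The substitution $Y\mapsto aY\,{}^ta$ preserves the coset $X+S_\OO$ and multiplies the integral by $\psi(-\tr UX)$. Hence the integral vanishes.

It follows that the integral over $S_\OO$ equals the integral over any larger lattice, which is $c(-T,\omega)=\omega(-1)^nc(T,\omega)$. The two sides of the asserted identity thus agree on the big cell, which is dense.
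\end{proof}

\section{Functional Equations for Siegel--Eisenstein Series}

Let $k\in\Z$ and $N\geq1$. Let $f$ be a function on the bottom rows of $\Sp_{2n}(\Z/N\Z)$ such that $f(aC,aD)=(\det a)^kf(C,D)$ for $a\in\GL_n(\Z)$. For $Z=X+iY$ in the Siegel upper half-space and $\operatorname{Re}s>\rho$, put
\[
E(Z,s;f)=\sum_{(C,D)}\frac{f(C,D)}{\det(CZ+D)^k}
\left(\frac{\det Y}{|\det(CZ+D)|^2}\right)^{(s+\rho-k)/2},
\]
where the sum runs over $P(\Z)\backslash\Sp_{2n}(\Z)$. These are the Siegel--Eisenstein series of weight $k$ for $\Gamma(N)$. They include the series at all zero-dimensional cusps of $\Gamma_0(N)$, with any nebentypus.

Let $\omega=\prod_v\omega_v$ be a Hecke character of $\Q$ of finite order, unramified at the primes not dividing $N$, with $\omega_\infty=\operatorname{sgn}^k$. For each $p\mid N$, choose a section $f_p$ of level dividing $N$ as in the table below. In the first row $L\subset V$ is admissible and $\omega_p\nu^s=\chi_V\nu^{s_p}$. In the second row $T$ is reduced.
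\[
\begin{array}{c|c|c|c}
 &f_p&f_p^\vee&\lambda_p(s)\\ \hline
\omega_p^2\text{ unramified}&\phi_L&\phi_L&\lambda_L(s_p)\\
\omega_p^2\text{ ramified}&f_{\omega_p,T}&f_{\omega_p^{-1},T}&\omega_p(-1)^nc(T,\omega_p\nu^s)
\end{array}
\]
We call $f=\prod_{p\mid N}f_p$ a \emph{basic function}, and put $f^\vee=\prod_{p\mid N}f_p^\vee$. Let $L^N$ denote an $L$-function without its Euler factors at the primes dividing $N$, and let $\Gamma_n(s)=\pi^{n(n-1)/4}\prod_{j=0}^{n-1}\Gamma(s-j/2)$, with Euler's gamma function.

\begin{thm}
Every series $E(Z,s;f)$ of weight $k$ and level $N$ is a linear combination, with coefficients independent of $s$, of $\Sp_{2n}(\Z)$-translates of series attached to basic functions. For a basic function $f$,
\[
E(Z,s;f)=\lambda_\infty(s)\,\lambda^N(s)\prod_{p\mid N}\lambda_p(s)\cdot E(Z,-s;f^\vee),
\]
where
\begin{align*}
\lambda_\infty(s)&=\frac{i^{-nk}\,2^{n(1-s)}\pi^{n\rho}\,\Gamma_n(s)}{\Gamma_n\bigl(\frac{s+\rho+k}2\bigr)\Gamma_n\bigl(\frac{s+\rho-k}2\bigr)},\\
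\lambda^N(s)&=\frac{L^N(s+1-\rho,\omega)}{L^N(s+\rho,\omega)}
\prod_{j=1}^{\lfloor n/2\rfloor}\frac{L^N(2s-n+2j,\omega^2)}{L^N(2s+n+1-2j,\omega^2)}.
\end{align*}
The same equation holds after both series are translated by any element of $\Sp_{2n}(\Z)$.
\end{thm}

\begin{proof}
Since $\SL_n(\Z)$ maps onto $\SL_n(\Z/N\Z)$, the left action of $\GL_n(\Z/N\Z)$ on the functions $f$ factors through the determinant. Its eigenspaces are the level $N$ parts of the spaces $\bigotimes_{p\mid N}I(\omega_p)$, with $\omega$ as above. By Theorems~\ref{thm:quad} and~\ref{thm:ram}, they are generated under $\Sp_{2n}(\Z/N\Z)$ by the basic functions. The first assertion follows, because $\Sp_{2n}(\Z)$ maps onto this group and $f\mapsto E(\cdot,s;f)$ commutes with translation.

Up to the factor $(\det Y)^{k/2}$, the series $E(Z,s;f)$ is the adelic Eisenstein series of the section whose components are $f_p$ for $p\mid N$, the normalized $K$-fixed vectors at the other primes, and
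\[
f_\infty(C,D)=\det(Ci+D)^{-k}|\det(Ci+D)|^{k-s-\rho}.
\]
By Langlands' functional equation \cite{La}, the series does not change when we apply the product of the local intertwining operators to this section. At $p\nmid N$, the Gindikin--Karpelevich formula gives the Euler factors of $\lambda^N(s)$. At the real place, $f_\infty$ spans a one-dimensional $K$-type. Its eigenvalue is $\int f_\infty(1,X)\,dX$, which equals $\lambda_\infty(s)$ by the beta integral in \cite[\S1]{Sh82}. At $p\mid N$, Theorems~\ref{thm:eig} and~\ref{thm:eigram} show that $f_p$ is sent to $\lambda_p(s)f_p^\vee$. This proves the theorem.
\end{proof}

\end{document}
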